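\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Exponential Lower Bound\\
for Randomized Weighted $k$-server}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the weighted $k$-server problem on a uniform metric, each server has a weight, which is paid every time that server moves. Ayyadevara and Chiplunkar (2021) proved that the randomized competitive ratio of this problem is $\Omega(2^k)$. Their adversary makes random choices at every level of a recursion, and the core of their analysis is an induction on conditional expectations. We give a short proof of exactly the same bound, in which the recursion contains no randomness. A fixed request sequence, defined in one line, acts as a request for the heaviest server to be in a given set of doubly exponential size. What remains is the classical lower bound argument for paging. The same sequence also yields the doubly exponential deterministic lower bound in a few lines.
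\end{abstract}

\section{Introduction}

In the $k$-server problem of Manasse, McGeoch, and Sleator~\cite{MMS}, points of a metric space are requested one at a time, and each must be visited by one of $k$ servers before the next is revealed. The cost is the total distance traveled. On uniform metrics, where distinct points are at distance $1$, this is the paging problem. Fiat et al.~\cite{FKLMSY} showed that no randomized paging algorithm has a competitive ratio below the harmonic number $H(k)=1+1/2+\cdots+1/k$.

In the weighted $k$-server problem, the distance traveled by each server is multiplied by that server's weight. A randomized online algorithm is \textit{$c$-competitive} against an oblivious adversary if there is a constant $d$ such that, on every fixed request sequence, its expected cost is at most $c\cdot\mathrm{OPT}+d$. Here $\mathrm{OPT}$ is the optimal offline cost, and $d$ may depend on everything except the request sequence. The competitive ratio of the problem is the infimum of the values of $c$ that can be achieved for all choices of the weights and of the space.

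\subsection{Weighted $k$-Server on Uniform Metrics}

The deterministic competitive ratio on uniform metrics is doubly exponential in $k$. The upper bound is due to Fiat and Ricklin~\cite{FR}, and the lower bound to Bansal, Eli\'a\v{s}, and Koumoutsos~\cite{BEK}. For randomized algorithms, the best lower bound was the one inherited from paging until Ayyadevara and Chiplunkar~\cite{AC} proved the following.

\begin{theorem}[\cite{AC}]\label{thm_abstract}
The randomized competitive ratio of weighted $k$-server on uniform metrics, against an oblivious adversary, is $\Omega(2^k)$.
\end{theorem}

Ayyadevara, Chiplunkar, and Sharma~\cite{ACS} later showed that the same construction applies to a relaxation of the problem. Bijoy, Mondal, and Chiplunkar~\cite{BMC} found an $\exp(O(k^2))$-competitive algorithm, and Hwang~\cite{Hwang} improved the ratio to $20^k$. Theorem~\ref{thm_abstract} is thus tight up to the base of the exponent. We know of no proof of it other than that of~\cite{AC}.

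We give a simpler, self-contained proof. It establishes the precise bound of~\cite{AC}, stated below as Theorem~\ref{thm_concrete}, for every $k$ and on the same number of points.

\subsection{Comparison with the Earlier Proofs}

The lower bounds of~\cite{BEK} and~\cite{AC} both recurse on the sets of a certain set-system, and both need a set that avoids the algorithm's heavier servers. The adversary of~\cite{BEK} finds such a set by looking at the algorithm. The adversary of~\cite{AC} cannot look, so it guesses at random. Our observation is that it need not find the set at all: it can run through \emph{all} the sets in turn. Its own solution is cheap on every one of them, so nothing is lost. This changes the proof in two ways.
\begin{enumerate}
\item The main technical lemma of~\cite{AC} bounds a discounted sum of the expected numbers of moves of all $k$ servers. Its proof conditions on the history before each recursive call, treats separately the histories in which a heavy server has moved, and then recombines the estimates. Its replacement, Lemma~\ref{lem_expensive}, is a statement about a fixed sequence and the actual cost of an arbitrary solution, online or offline. The proof takes a few lines and involves no probability.
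\item Randomness is used only to play the paging game against the heaviest server. We play it in phases of fixed length, following the idea of Fiat et al.~\cite{FKLMSY}. The harmonic number then appears as a direct sum, and no coupon-collector or stopping-time argument is needed.
\end{enumerate}

The ingredients have the following origins. The set-system (Lemma~\ref{lem_sets}) is from~\cite{BEK}. The geometric weights and the adversary's way of serving the requests (Lemma~\ref{lem_cheap}) are as in~\cite{AC}, which builds on~\cite{BEK}. Gupta, Kumar, and Panigrahi~\cite{GKP} used repeated recursive sweeps, over all subsets of a given size, to obtain an integrality gap for the offline problem. Their bound on integral solutions is an induction of the same kind as Lemma~\ref{lem_expensive}. Our contribution is to notice that such sweeps, applied to the set-system of~\cite{BEK}, remove the probabilistic core of the online lower bound.

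\section{Preliminaries}

Number the servers $1,\ldots,k$, and give server $i$ the weight $\beta^{i-1}$, where $\beta$ is a positive integer. The initial positions are arbitrary. As usual, servers may share a point, and a solution may move any servers in response to a request; postponing each move until it is needed never increases the cost.

Let $n_0=1$, and for $\ell\geq1$ let
\[a_\ell=\lceil n_{\ell-1}/2\rceil+1,\qquad b_\ell=\lfloor n_{\ell-1}/2\rfloor+1,\qquad n_\ell=a_\ell b_\ell.\]
The sequence $(n_\ell)$ begins $1,2,4,9,30,256$ and satisfies $n_\ell/4\geq(n_{\ell-1}/4)^2$. Hence $n_\ell\geq4\cdot64^{2^{\ell-5}}$ for $\ell\geq5$, and $H(n_{k-1})\geq\ln n_{k-1}>2^{k-4}$ for $k\geq6$. Theorem~\ref{thm_abstract} therefore follows from the next statement, which is Theorem~2 of~\cite{AC} with its quantifiers written out.

\begin{theorem}\label{thm_concrete}
Let $k\geq1$ and $0<c<H(n_{k-1})$. If $\beta$ is large enough, then no randomized online algorithm for the weights $1,\beta,\ldots,\beta^{k-1}$ is $c$-competitive on a uniform metric with more than $n_{k-1}$ points. In particular, the randomized competitive ratio of weighted $k$-server on uniform metrics is at least $H(n_{k-1})$.
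\end{theorem}

The set-system we need comes from arranging the points in a grid. Its short verification is in Appendix~\ref{app_sets}.

\begin{lemma}[Bansal et al.~\cite{BEK}]\label{lem_sets}
Let $\ell\geq1$. Every set $P$ of $n_\ell$ points has subsets $Q_1,\ldots,Q_{a_\ell}$, each of size $n_{\ell-1}$, such that
\begin{enumerate}
\item no point lies in all of them, and
\item for each $p\in P$ there is a $q\in P$ such that $\{p,q\}$ meets all of them.
\end{enumerate}
\end{lemma}

\section{Adversarial Strategy and Analysis}

We write request sequences as strings, with exponents denoting repetition. For $0\leq\ell<k$ and a set $P$ of $n_\ell$ points, fix the sets $Q_i$ of Lemma~\ref{lem_sets} (if $\ell\geq1$) and define
\[\sigma_0(\{p\})=p,\qquad\qquad
\sigma_\ell(P)=\bigl(\sigma_{\ell-1}(Q_1)\,\sigma_{\ell-1}(Q_2)\cdots\sigma_{\ell-1}(Q_{a_\ell})\bigr)^{\beta}.\]
We call each of the $\beta$ repetitions a \textit{sweep}. For example, with suitable names for the points, $\sigma_1(\{u,v\})=(uv)^\beta$ and $\sigma_2(\{u,v,x,y\})=((uv)^\beta(xy)^\beta)^\beta$.

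Let $N=n_{k-1}$, and fix a set $S$ of $N+1$ points. For $p\in S$, define the \textit{block}
\[B(p)=\sigma_{k-1}(S\setminus\{p\}).\]
We will see that this block is expensive if server $k$ is at $p$, and cheap if server $k$ is anywhere else in $S$.

The input consists of $T$ \textit{phases}. Each phase starts with a given point $p_0\in S$, which is arbitrary in the first phase, and proceeds as follows.
\begin{enumerate}
\item Choose a uniformly random ordering $p_1,\ldots,p_N$ of $S\setminus\{p_0\}$.
\item For $i=1,\ldots,N$, issue \textit{stage} $i$, which is the sequence $B(p_0)B(p_1)\cdots B(p_i)$.
\item Pass $p_N$ to the next phase as its $p_0$.
\end{enumerate}
This distribution does not depend on the algorithm. We bound the algorithm's cost first.

\begin{lemma}\label{lem_expensive}
Let $0\leq\ell<k$ and $|P|=n_\ell$. Starting with servers $\ell+1,\ldots,k$ all outside $P$, it costs at least $\beta^\ell$ to serve any sequence that contains $\sigma_\ell(P)$ as a contiguous substring.
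\end{lemma}

\begin{proof}
We use induction on $\ell$. Moving any of the servers $\ell+1,\ldots,k$ costs at least $\beta^\ell$, so suppose that they all stay put. For $\ell=0$ this is impossible, because the point of $P$ is requested.

For $\ell\geq1$, consider the start of any sweep of $\sigma_\ell(P)$. By the first property in Lemma~\ref{lem_sets}, some $Q_i$ omits the current position of server $\ell$. At this moment, servers $\ell,\ldots,k$ are thus all outside $Q_i$. The sweep contains $\sigma_{\ell-1}(Q_i)$, so by induction it costs at least $\beta^{\ell-1}$. The $\beta$ sweeps together cost at least $\beta^\ell$.
\end{proof}

\begin{corollary}\label{cor_alg}
Every randomized online algorithm pays at least $H(N)\beta^{k-1}$ per phase in expectation.
\end{corollary}

\begin{proof}
Condition on all random choices of the algorithm, on the earlier phases, and on $p_0,\ldots,p_{i-1}$. This determines the position $x$ of server $k$ at the start of stage $i$, while $p_i$ is still uniform among the $N-i+1$ remaining points of $S$. Hence $x\notin\{p_{i+1},\ldots,p_N\}$ with probability at least $1/(N-i+1)$. In that event $x\notin S\setminus\{p_j\}$ for some $j\leq i$. The stage contains $B(p_j)$, so by Lemma~\ref{lem_expensive} it costs at least $\beta^{k-1}$. Summing over $i=1,\ldots,N$ gives the claim.
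\end{proof}

We next bound the adversary's cost. Let $C_0=0$ and $C_\ell=1+a_\ell C_{\ell-1}$. All that matters about these numbers is that they do not depend on $\beta$.

\begin{lemma}\label{lem_cheap}
Let $0\leq\ell<k$ and $|P|=n_\ell$. Starting with one of the servers $\ell+1,\ldots,k$ in $P$, the sequence $\sigma_\ell(P)$ can be served at cost at most $C_\ell\beta^{\ell-1}$ without moving any of these servers.
\end{lemma}

\begin{proof}
We use induction on $\ell$. For $\ell=0$, the only requested point is already occupied. For $\ell\geq1$, let the given server be at $p$, and move server $\ell$ to the point $q$ from the second property in Lemma~\ref{lem_sets}. Now every $Q_i$ contains one of the servers $\ell,\ldots,k$. By induction, we can serve the $\beta a_\ell$ sequences $\sigma_{\ell-1}(Q_i)$ one after another without moving these servers. The total cost is at most $\beta^{\ell-1}+\beta a_\ell\cdot C_{\ell-1}\beta^{\ell-2}=C_\ell\beta^{\ell-1}$.
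\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_concrete}]
In each phase, $B(p_N)$ occurs only as the very last block. The adversary initially moves server $k$ to the first phase's $p_N$. Just before the last block of each phase, it moves server $k$ to the next phase's $p_N$, or, in the final phase, to any other point of $S$. The new point differs from the current $p_N$, since the current $p_N$ is the next phase's $p_0$. Thus, with at most $T+1$ moves, server $k$ is in $S\setminus\{p\}$ during every block $B(p)$. A phase has at most $2N^2$ blocks, so Lemma~\ref{lem_cheap} gives, for every outcome of the random choices,
\[\mathrm{OPT}\leq(T+1)\beta^{k-1}+2N^2T\cdot C_{k-1}\beta^{k-2}.\]
Suppose that some algorithm is $c$-competitive with additive constant $d$. Averaging its guarantee over the random input and applying Corollary~\ref{cor_alg}, we get
\[T\cdot H(N)\beta^{k-1}\leq c\left((T+1)\beta^{k-1}+2N^2T\cdot C_{k-1}\beta^{k-2}\right)+d.\]
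Dividing by $T\beta^{k-1}$ and letting $T\to\infty$ yields $H(N)\leq c\,(1+2N^2C_{k-1}/\beta)$. Since $c<H(N)$, this is false for all large enough $\beta$.
\end{proof}

\section{Concluding Remarks}

Lemmas~\ref{lem_expensive} and~\ref{lem_cheap} do not mention online algorithms, and they give the deterministic lower bound of~\cite{BEK} as well. Against a deterministic algorithm on $S$, always issue the block $B(x)$, where $x$ is the current position of its server $k$. The algorithm pays at least $\beta^{k-1}$ per block. Any $N$ consecutive blocks leave out $B(p)$ for some $p\in S$, so the adversary can put server $k$ at $p$ and serve them all at cost at most $\beta^{k-1}+NC_{k-1}\beta^{k-2}$. Letting the number of blocks and then $\beta$ grow shows that the deterministic competitive ratio is at least $N=n_{k-1}$.

The doubly exponential and the exponential lower bounds are therefore the two classical paging bounds, $N$ and $H(N)$, transferred through the same request sequence. The correct base of the exponent for randomized algorithms lies between $2$ and $20$~\cite{Hwang}, and our proof does not narrow this range.

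\appendix

\section{Set-system Construction}\label{app_sets}

\begin{proof}[Proof of Lemma~\ref{lem_sets} (after~\cite{BEK})]
Arrange $P$ in a grid with $a_\ell\geq2$ rows and $b_\ell$ columns, and let $m_i$ be the first point of row $i$. Let $Q_i$ be the union of row $i$ and the first column, with $m_i$ removed. Then $|Q_i|=(a_\ell-1)+(b_\ell-1)=n_{\ell-1}\geq1$.

The point $m_i$ lies in every set except $Q_i$, and each other point of row $i$ lies in $Q_i$ alone. This gives the first property. It also shows that $m_i$ together with any point of $Q_i$ meets all the sets. So for $p$ in row $i$, take $q=m_i$ if $p\neq m_i$, and take any $q\in Q_i$ if $p=m_i$.
\end{proof}

\end{document}
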